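\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\ku}{\Bbbk}
\newcommand{\fp}{\mathbb F_p}
\newcommand{\I}{\mathbb I}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\toba}{\mathscr B}
\newcommand{\Vs}{\mathscr V}
\newcommand{\bq}{\mathfrak q}
\newcommand{\ba}{\mathbf a}
\newcommand{\uno}{\mathbf 1}
\newcommand{\g}{\mathfrak g}
\newcommand{\kgo}{\mathfrak k}
\newcommand{\lgo}{\mathfrak l}
\newcommand{\ugo}{\mathfrak u}
\newcommand{\ot}{\otimes}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\coh}{\operatorname{H}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\yd}[1]{{}^{#1}_{#1}\mathcal{YD}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
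\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[On the cohomology of some pointed Hopf algebras]
{On the cohomology of some pointed Hopf algebras in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andruskiewitsch and Natale verified the finite generation conjecture of Etingof and
Ostrik for a family of pointed Hopf algebras in odd characteristic $p$, built from
Jordan blocks and points. It is shown that, after a change of generators, each member
of this family is, as an augmented algebra, the smash product of a restricted enveloping
algebra with a group of order prime to $p$. Their theorem thus follows from the
classical one of Friedlander and Parshall. No presentation of the Nichols algebras
is required.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}
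Fix an algebraically closed field $\ku$ of characteristic $p>2$. For a module $M$ over an
augmented algebra $A$, put $\coh(A,M)=\oplus_{n\ge0}\Ext^n_A(\ku,M)$. One says that $A$ has
\emph{finitely generated cohomology} (fgc) if, for the Yoneda product,
\begin{enumerate}[label=\rm(\alph*)]
\item $\coh(A,\ku)$ is a finitely generated algebra, and
\item $\coh(A,M)$ is finitely generated over $\coh(A,\ku)$ whenever $M$ is finitely generated.
\end{enumerate}
According to a conjecture of Etingof and Ostrik \cite{EO}, this holds for every
finite-dimensional Hopf algebra.

We are concerned with the bosonizations $\toba(\Vs(\bq,\ba))\#\ku\Gamma$, whose definition
is recalled in Section~\ref{sec:pointed}. Nichols algebras of this kind were introduced by
Andruskiewitsch, Angiono and Heckenberger \cite{AAH1,AAH2}. We give a new proof of
the main result of \cite{AN}.

\begin{theorem}\label{thm:main}\cite[Theorem 6.7]{AN}
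The Hopf algebra $H=\toba(\Vs(\bq,\ba))\#\ku\Gamma$ has fgc.
\end{theorem}

\subsection{Extensions and deformations}
The smallest case, the restricted Jordan plane of \cite{CLW}, was settled by Nguyen, Wang
and Witherspoon \cite{NWW} by means of explicit resolutions and a spectral sequence.

The proof in \cite{AN} starts from a presentation and a PBW-basis of the Nichols algebra.
These serve to exhibit $H$ as a cocycle deformation of a split abelian extension. By
Schauenburg \cite{Sch}, such an extension is Morita equivalent to a cocommutative Hopf
algebra, and the Drinfeld double of the latter has fgc by a theorem of Negron \cite{Neg},
which in turn rests on that of Friedlander and Suslin \cite{FS}.

A second approach, which reaches other bosonizations as well, is given in \cite{AJ+}.
It extends the deformation techniques of \cite{Neg,NP}, and requires realizing the Nichols
algebra, equivariantly, as a fibre of an algebra of finite global dimension that is finite
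and flat over a smooth central subalgebra.

\subsection{A change of generators}
Conditions (a) and (b) do not involve the comultiplication, so we are free to forget it.
Theorem~\ref{thm:main} is a consequence of the following fact, which we have not found in
the literature, even for the Jordan plane.

\begin{theorem}\label{thm:iso}
Let $C$ be the largest subgroup of $\Gamma$ of order prime to $p$. There are a
finite-dimensional restricted Lie algebra $\g$, an action of $C$ on $\g$ by automorphisms,
and an isomorphism of augmented algebras
\[
H\simeq \ugo(\g)\rtimes\ku C .
\]
\end{theorem}

The reason is visible in a single block, with generators $x,y$ and group-like $g$. The
brackets $[y,g]=-xg$ and $[y,x]=-\frac12x^2$ are quadratic. But in terms of $v=g^{-1/2}$ and
$u=\frac12xv$ they read
\[
[y,v]=u,\qquad [y,u]=0,
\]
and these are relations of the Heisenberg Lie algebra. The proof has two stages:
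\begin{enumerate}[label=\rm(\roman*)]
\item when $\bq=\uno$ and $\Gamma$ is a $p$-group, this substitution and a dimension count
give $H\simeq\ugo(\g)$;
\item in general, $\bq$ is removed by multiplying the generators by elements of $C$.
\end{enumerate}
We observe:
\begin{itemize}[label=$\circ$,leftmargin=*]
\item The only finiteness theorem for cohomology that we use is the one for restricted Lie
algebras. No result of \cite{AN,AAH1,AAH2} is assumed; in particular, $\dim H<\infty$ is
proved along the way.
\item Several ingredients are borrowed. The Hopf subalgebra $K$ and the Lie algebra $\lgo$
below are those of the abelian extension in \cite{AN}. The iterated commutators spanning
$W$, and the shape of their coproducts, go back to \cite{AAH1}. Stage (ii) is a form of the
familiar twisting by a bicharacter \cite{Scheunert,AS}.
\item The isomorphism does not respect the comultiplications. Hence we do not recover the
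results of \cite{AN} on Drinfeld doubles or on arbitrary quasi-split extensions, which
serve there as steps towards Theorem~\ref{thm:main}.
\end{itemize}

\subsection{Organization}
Section~\ref{sec:lie} collects what we need on restricted Lie algebras.
Section~\ref{sec:jordan} contains the computation for one block. Both theorems are proved in
Section~\ref{sec:pointed}, with the help of a lemma on bicharacters given in the Appendix.

\subsection{Conventions}
We write $\I_n=\{1,\dots,n\}$, $\I_{m,n}=\{m,\dots,n\}$, $[a,b]=(\ad a)(b)=ab-ba$, and
$A^+$ for the augmentation ideal of $A$. The symbol $\rtimes$ denotes a smash product of
algebras and $\#$ a bosonization. Numbered statements of \cite{AN} refer to the arXiv
version. We follow \cite{Mo} for Hopf algebras and \cite{AS} for Nichols algebras.

\section{Restricted Lie algebras}\label{sec:lie}

\subsection{Restricted subalgebras}
A \emph{restricted Lie subalgebra} of an associative algebra $A$ is a subspace $\g$ closed
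under commutators and $p$-th powers. The inclusion extends to an algebra map
$\ugo(\g)\to A$ from the restricted enveloping algebra, which has dimension $p^{\dim\g}$.

Jacobson's formula \cite[\S V.7]{J} states that
$(a+b)^p=a^p+b^p+\sum_{i=1}^{p-1}s_i(a,b)$, where $i\,s_i(a,b)$ is the coefficient of
$\lambda^{i-1}$ in $\ad(\lambda a+b)^{p-1}(a)$. It has two immediate consequences.
\begin{enumerate}[label=\rm(J\arabic*)]
\item\label{J1} A Lie subalgebra of $A$ is restricted as soon as it contains the $p$-th
powers of a spanning set.
\item\label{J2} If $a$ commutes with $(\ad b)^n(a)$ for all $n$, then
$(a+b)^p=a^p+b^p+(\ad b)^{p-1}(a)$.
\end{enumerate}

\subsection{Cohomology}
The next theorem is due to Friedlander and Parshall. It is the height one case of
\cite[Theorem 1.1]{FS}, but is older and much more elementary.

\begin{theorem}\label{thm:FP}\cite{FP1,FP2}
If $\g$ is a finite-dimensional restricted Lie algebra, then $\ugo(\g)$ has fgc.
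\end{theorem}

\begin{cor}\label{cor:FP}
If moreover a finite group $C$ of order prime to $p$ acts on $\g$ by automorphisms, then
$\ugo(\g)\rtimes\ku C$ has fgc.
\end{cor}

\begin{proof}
This is the standard argument with invariants. Let $M$ be a finite-dimensional
$\ugo(\g)\rtimes\ku C$-module. Since $\ku C$ is semisimple, restriction identifies
$\coh(\ugo(\g)\rtimes\ku C,M)$ with $\coh(\ugo(\g),M)^C$, compatibly with products. The
algebra $\coh(\ugo(\g),\ku)$ is graded-commutative; let $R$ be its even part. By
Theorem~\ref{thm:FP}, $R$ is finitely generated and $\coh(\ugo(\g),M)$ is a finite
$R$-module. By Noether's theorem, $R^C$ is finitely generated and $R$ is finite over it.
Thus the submodule $\coh(\ugo(\g),M)^C$ is finite over $R^C$. This gives (b), and the case
$M=\ku$ gives (a).
\end{proof}

\subsection{A dimension count}
The following lemma takes the place of a PBW-basis.

\begin{lemma}\label{lem:dim}
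Let $A$ be a Hopf algebra, generated as an algebra by a Hopf subalgebra $K$ and a restricted
Lie subalgebra $\lgo\subseteq A^+$, both of finite dimension. Assume that
\[
[\lgo,K]\subseteq K,\qquad K\cap\lgo=0,\qquad
\Delta(w)\in w\ot1+K\ot\lgo\quad\text{for all }w\in\lgo.
\]
Then $\dim A=p^{\dim\lgo}\dim K$.
\end{lemma}

\begin{proof}
As $[\lgo,K]\subseteq K^+$, the multiplication $K\ot\ugo(\lgo)\to A$ is surjective, which
gives the inequality $\le$. For the same reason $K^+A=AK^+$, so this is a Hopf ideal. Let
$\pi:A\to L\coloneqq A/K^+A$ be the projection. By the Nichols--Zoeller theorem $A$ is free
over $K$, and consequently \cite[3.1.5, 3.4.3]{Mo}
\[
\dim A=\dim K\dim L,\qquad K=\{a\in A:(\pi\ot\id)\Delta(a)=1\ot a\}.
\]
Since $\pi$ agrees with the counit on $K$, the hypothesis on $\Delta$ gives
\[
(\pi\ot\id)\Delta(w)=\pi(w)\ot1+1\ot w,\qquad w\in\lgo.
\]
Hence $\pi(w)$ is primitive, and $\pi(w)=0$ forces $w\in K\cap\lgo=0$. So $\pi$ induces a Hopf
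algebra map $\ugo(\lgo)\to L$ that is injective on $\lgo$, the space of primitive elements of
the connected coalgebra $\ugo(\lgo)$. Such a map is injective \cite[\S\S 5.3, 5.5]{Mo}, whence
$\dim L\ge p^{\dim\lgo}$.
\end{proof}

\section{The restricted Jordan plane}\label{sec:jordan}

\begin{lemma}\label{lem:jordan}
Let $f$ be an odd positive integer and let $x,y,g$ be elements of an algebra $A$ such that
\[
g^f=1,\qquad [g,x]=0,\qquad [y,g]=-xg,\qquad [y,x]=-\tfrac12x^2.
\]
Put $v=g^{(f-1)/2}$ and $u=\frac12xv$. Then
\begin{enumerate}[label=\rm(\roman*)]
\item\label{jordan1} $[y,v]=u$ and $[y,u]=[v,u]=0$;
\item\label{jordan2} $(y\ot1+g\ot y)^p=y^p\ot1+g^p\ot y^p$ in $A\ot A$.
\end{enumerate}
\end{lemma}

\begin{proof}
The derivation $D=\ad y$ preserves the commutative subalgebra generated by $x$ and $g$.
Since $v^2=g^{-1}$, we have $2vD(v)=D(g^{-1})=xv^2$, that is, $D(v)=u$. Then
$2D(u)=-\frac12x^2v+\frac12x^2v=0$. This proves \ref{jordan1}.

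It follows that $D$ kills $u$ and $v^{-p}$, and acts as $u\,\frac{d}{dv}$ on polynomials in
$v$. Therefore $D^{p-1}(g)=v^{-p}D^{p-1}(v^{p-2})=0$. Now \ref{J2} applies to $a=g\ot y$ and
$b=y\ot1$, because $(\ad b)^n(a)=D^n(g)\ot y$, and yields \ref{jordan2}.
\end{proof}

\begin{example}
The bosonization of the restricted Jordan plane by $\Z/p$ has dimension $p^3$. It is generated
by $x,y,g$ as in the lemma, with $f=p$ and $x^p=y^p=0$ \cite{CLW}. The elements $y$, $v-1$, $u$
also generate it; they span a Heisenberg Lie algebra and their $p$-th powers vanish. Comparing
dimensions, the bosonization is the restricted enveloping algebra of this Lie algebra.
\end{example}

\section{Pointed Hopf algebras over abelian groups}\label{sec:pointed}

\subsection{The braided vector spaces and their realization}
\subsubsection*{Data}
As in \cite[\S 6]{AN}, we fix
\begin{itemize}[label=$\circ$,leftmargin=*]
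\item positive integers $t\le\theta$;
\item a matrix $\bq=(q_{ik})_{i,k\in\I_\theta}$ of roots of unity with $q_{ii}=1$ and
$q_{ik}q_{ki}=1$;
\item a family $\ba=(a_{ij})_{i\in\I_{t+1,\theta},\,j\in\I_t}$ in $\fp$, which we extend by
$a_{ij}=\delta_{ij}$ for $i,j\in\I_t$;
\item a positive integer $f$ divisible by $p$ and by the orders of all the $q_{ik}$.
\end{itemize}
The matrix with all entries $1$ is denoted by $\uno$.

\subsubsection*{Definition}
Let $\Gamma=(\Z/f)^\theta$, written multiplicatively, with basis $g_1,\dots,g_\theta$. Define a
bicharacter $\chi:\Gamma\times\Gamma\to\ku^\times$ and homomorphisms $\eta_j:\Gamma\to\fp$,
$j\in\I_t$, by
\[
\chi(g_i,g_k)=q_{ik},\qquad \eta_j(g_i)=a_{ij}.
\]
Let $V=V_1\oplus\dots\oplus V_\theta$, where $V_j$ has basis $x_j,y_j$ for $j\in\I_t$ (the
\emph{blocks}) and $V_i$ has basis $x_i$ for $i\in\I_{t+1,\theta}$ (the \emph{points}). We make $V$
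an object of $\yd{\ku\Gamma}$ by placing $V_i$ in degree $g_i$ and setting
\begin{equation}\label{eq:action}
g\cdot x_i=\chi(g,g_i)\,x_i,\qquad
g\cdot y_j=\chi(g,g_j)\,\big(y_j+\eta_j(g)x_j\big),\qquad g\in\Gamma.
\end{equation}
The braiding is $c(z\ot z')=g_i\cdot z'\ot z$ for $z\in V_i$, $z'\in V$. This braided vector
space is $\Vs(\bq,\ba)$, and $H=\toba(V)\#\ku\Gamma$. In $H$ we have $gzg^{-1}=g\cdot z$ and
$\Delta(z)=z\ot1+g_i\ot z$ for $g\in\Gamma$, $z\in V_i$.

\subsubsection*{The Nichols algebra}
Recall from \cite[\S 2]{AS} that $\toba(V)=T(V)/J$, where $J=\oplus_{n\ge2}\ker\Omega_n$. The
quantum symmetrizer $\Omega_n$ is the action on $V^{\ot n}$ of a fixed sum of braids, and
$\Omega_2=\id+c$. The Hopf algebra $H$ is $\N_0^\theta$-graded, with $\Gamma$ in degree $0$ and
$V_i$ in the degree of the $i$-th basis vector; below, `degree' means total degree. A Nichols
algebra has no nonzero primitive element of degree $\ge2$. In terms of the coproduct of $H$,
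this says:
\begin{equation}\label{eq:N}
\text{if $b\in\toba^n(V)$, $n\ge2$, and $\Delta(b)\in b\ot1+\ku\Gamma\ot H$, then $b=0$.}
\end{equation}

\subsection{The unipotent case}\label{subsec:unipotent}
In this subsection $\bq=\uno$ and $f=p^e$.

On each of the pairs $(x_i,x_k)$, $i,k\in\I_\theta$, and $(y_j,x_l)$, $(y_j,y_l)$,
$j\ne l\in\I_t$, taken in either order, $c$ acts as the flip. Also
$c(y_j\ot x_j)=x_j\ot y_j$ and $c(x_j\ot y_j)=(y_j+x_j)\ot x_j$, so that $\id+c$ kills
$y_j\ot x_j-x_j\ot y_j+\frac12x_j\ot x_j$. Together with \eqref{eq:action}, this gives the
following relations in $H$, for $i,k\in\I_\theta$, $j,l\in\I_t$ and $g\in\Gamma$:
\begin{equation}\label{eq:rels}
\begin{gathered}
{[x_i,x_k]}=[g,x_i]=[y_j,y_l]=0,\\
[y_j,x_l]=-\tfrac12\delta_{jl}\,x_j^2,\qquad [y_j,g]=-\eta_j(g)\,x_jg.
\end{gathered}
\end{equation}
Thus Lemma~\ref{lem:jordan} applies to $x_j,y_j,g_j$, and its part \ref{jordan2} together with
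\eqref{eq:N} shows that $y_j^p=0$. Hence the derivations $D_j\coloneqq\ad y_j$ commute and satisfy
$D_j^p=0$.

Let $K$ be the subalgebra generated by $\Gamma$ and $x_1,\dots,x_t$. It is a commutative Hopf
subalgebra, stable under the $D_j$. The Nichols algebra of the flip being a truncated
polynomial ring, we have
\begin{equation}\label{eq:K}
K\simeq\ku[x_1,\dots,x_t]/(x_1^p,\dots,x_t^p)\ot\ku\Gamma,\qquad \dim K=p^{\,t+e\theta}.
\end{equation}
Finally, let $W$ be the span of the elements $D_1^{n_1}\cdots D_t^{n_t}(x_i)$, where
$i\in\I_{t+1,\theta}$ and $0\le n_j<p$. It is a finite-dimensional graded subspace of $\toba(V)$,
stable under the $D_j$.

\begin{lemma}\label{lem:W}
For all $w,w'\in W$ we have
\begin{enumerate}[label=\rm(\roman*)]
\item\label{W1} $[w,K]=0$ and $\Delta(w)\in w\ot1+K\ot W$;
\item\label{W2} $[w,w']=0$ and $w^p=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{W1} Both claims hold for $w=x_i$, $i>t$; we show that they pass from $w$ to $D_j(w)$. The
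first does because $D_j(K)\subseteq K$. For the second, write
\begin{equation}\label{eq:delta}
\Delta(w)=w\ot1+\sum_r\kappa_r\ot w_r,\qquad \kappa_r\in K,\ w_r\in W.
\end{equation}
Since $g_j$ commutes with $w$ and with the $\kappa_r$, bracketing with $y_j\ot1+g_j\ot y_j$ gives
\[
\Delta(D_jw)=D_j(w)\ot1+\sum_r\big(D_j(\kappa_r)\ot w_r+g_j\kappa_r\ot D_j(w_r)\big).
\]

\ref{W2} Take $w$ homogeneous. In \eqref{eq:delta} we may choose $\kappa_r$, $w_r$ homogeneous with
$\deg\kappa_r+\deg w_r=\deg w$. Do the same for $w'$. By \ref{W1},
\[
\Delta([w,w'])=[w,w']\ot1+\sum_{r,s}\kappa_r\kappa'_s\ot[w_r,w'_s].
\]
By induction on $\deg w+\deg w'$, the terms in which $\kappa_r$ or $\kappa'_s$ has positive degree
vanish. The others lie in $\ku\Gamma\ot H$, so $[w,w']=0$ by \eqref{eq:N}. Now the summands in
\eqref{eq:delta} commute with each other, so
$\Delta(w^p)=w^p\ot1+\sum_r\kappa_r^p\ot w_r^p$. Induction on $\deg w$ and \eqref{eq:N} give
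$w^p=0$ in the same way. Both identities extend to arbitrary elements of $W$ by additivity.
\end{proof}

\begin{prop}\label{prop:unipotent}
There is a finite-dimensional $\N_0^\theta$-graded restricted Lie subalgebra $\g\subseteq H^+$ such
that $\ugo(\g)\to H$ is an isomorphism.
\end{prop}

\begin{proof}
Let $\lgo=\ku y_1\oplus\dots\oplus\ku y_t\oplus W$. By \eqref{eq:rels}, Lemma~\ref{lem:W} and \ref{J1},
it is a restricted Lie subalgebra, with $[\lgo,K]\subseteq K$ and
$\Delta(w)\in w\ot1+K\ot\lgo$ for $w\in\lgo$. Clearly $K$ and $\lgo$ generate $H$. The total degree in
the points is $0$ on $K$ and on the $y_j$, and is $1$ on $W$. So $K\cap\lgo$ lies in the span of the
$y_j$, and is therefore $0$ by \eqref{eq:K}. Lemma~\ref{lem:dim} now gives
\begin{equation}\label{eq:dimH}
\dim H=p^{\,t+e\theta+\dim\lgo}.
\end{equation}

Next we change the generators of $K$. Lift the $a_{ij}$ to integers and put
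\[
v_j=g_j^{(f-1)/2},\quad u_j=\tfrac12x_jv_j\quad(j\in\I_t),\qquad
v_i=g_i\prod_{j\in\I_t}g_j^{-a_{ij}}\quad(i\in\I_{t+1,\theta}).
\]
The $v_i$ generate $\Gamma$, because $g_j=v_j^{-2}$ for $j\in\I_t$. Hence the $v_i$ and the $u_j$
generate $K$. For $i>t$ we have $\eta_j(v_i)=0$. So \eqref{eq:rels} and
Lemma~\ref{lem:jordan}\,\ref{jordan1} give
\begin{equation}\label{eq:linear}
D_j(v_i)=\delta_{ij}\,u_j,\qquad D_j(u_l)=0,\qquad i\in\I_\theta,\ j,l\in\I_t.
\end{equation}
Let $\kgo\subseteq K^+$ be the span of the $t+e\theta$ elements
\[
u_j\quad(j\in\I_t),\qquad (v_i-1)^{p^r}\quad(i\in\I_\theta,\ 0\le r<e).
\]
Their $p$-th powers lie in $\kgo$, since $u_j^p=0$ and $(v_i-1)^{p^e}=0$. Moreover
$D_j(\kgo)\subseteq\kgo$, by \eqref{eq:linear} and because a derivation of the commutative algebra $K$
kills $p$-th powers. Also $[\kgo,\kgo]=[\kgo,W]=0$. By \ref{J1}, $\g\coloneqq\kgo+\lgo$ is a restricted
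Lie subalgebra. It is spanned by $\N_0^\theta$-homogeneous elements of $H^+$, and it generates $H$.
Thus $\ugo(\g)\to H$ is surjective. As $\dim\g\le t+e\theta+\dim\lgo$, it is bijective by
\eqref{eq:dimH}.
\end{proof}

\subsection{The general case}
Now $\bq$ and $f$ are arbitrary. Write $\Gamma=P\times C$, where $P$ is the Sylow $p$-subgroup. Then
$\chi$ is trivial on $P\times\Gamma$ and the $\eta_j$ are trivial on $C$. By \eqref{eq:action}, an
element $\gamma\in C$ acts on $V_i$ by the scalar $\chi(\gamma,g_i)$. On the other hand $V$, with the
action of $P$ and with $V_i$ placed in the degree of the $P$-component of $g_i$, is the realization of
$\Vs(\uno,\ba)$ over $P$ considered in \S\ref{subsec:unipotent}. Let $c_\uno$ be its braiding, $J_\uno$ the
defining ideal of its Nichols algebra, and
\[
H_\uno=\big(T(V)/J_\uno\big)\#\ku P .
\]
The ideal $J_\uno$ is $\N_0^\theta$-graded. Hence $C$ acts on the algebra $H_\uno$, by a scalar on each
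$\N_0^\theta$-homogeneous component, and
\[
H_\uno\rtimes\ku C=\big(T(V)\rtimes\ku\Gamma\big)\big/\big(J_\uno\ot\ku\Gamma\big),\qquad
H=\big(T(V)\rtimes\ku\Gamma\big)\big/\big(J\ot\ku\Gamma\big).
\]

\begin{prop}\label{prop:untwist}
$H_\uno\rtimes\ku C\simeq H$ as augmented algebras.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:bichar} there are $\gamma_1,\dots,\gamma_\theta\in C$ such that the scalars
$\sigma_{ik}\coloneqq\chi(\gamma_i,g_k)$ satisfy $\sigma_{ki}=q_{ik}\sigma_{ik}$. As $\Gamma$ is abelian,
\[
F(g)=g\quad(g\in\Gamma),\qquad F(z)=z\gamma_i\quad(z\in V_i)
\]
defines an automorphism of the augmented algebra $T(V)\rtimes\ku\Gamma$. Moving the $\gamma_i$ to the
right, we get for $b\in V_{i_1}\ot\dots\ot V_{i_n}$
\[
F(b)=\phi(b)\,\gamma_{i_1}\cdots\gamma_{i_n},\qquad\text{where }\
\phi(b)\coloneqq\Big(\prod_{r<s}\sigma_{i_ri_s}\Big)b .
\]
On $V_i\ot V_k$ we have $c=q_{ik}c_\uno$, whence
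$c\phi=\sigma_{ik}q_{ik}c_\uno=\sigma_{ki}c_\uno=\phi c_\uno$. Exchanging two adjacent indices in
$\prod_{r<s}\sigma_{i_ri_s}$ changes only the factor attached to that pair. So $\phi$ intertwines the
actions of the braid group on $V^{\ot n}$ defined by $c_\uno$ and by $c$, hence also the quantum
symmetrizers. Thus $\phi(J_\uno)=J$. Since $\gamma_{i_1}\cdots\gamma_{i_n}$ depends only on the
$\N_0^\theta$-degree of $b$, we conclude that $F(J_\uno\ot\ku\Gamma)=J\ot\ku\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:iso} and \ref{thm:main}]
By Proposition~\ref{prop:unipotent}, $H_\uno\simeq\ugo(\g)$ as augmented algebras. The subspace $\g$ is
$\N_0^\theta$-graded, hence stable under $C$. So $H\simeq\ugo(\g)\rtimes\ku C$ by
Proposition~\ref{prop:untwist}, and this algebra has fgc by Corollary~\ref{cor:FP}.
\end{proof}

As in \cite{AN}, the conclusion descends to the Nichols algebra.

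\begin{cor}
$\toba(\Vs(\bq,\ba))$ has fgc.
\end{cor}

\begin{proof}
Let $M$ be a finitely generated module over $\toba=\toba(\Vs(\bq,\ba))$. Since $H$ is free over $\toba$,
Shapiro's lemma gives an isomorphism $\coh(\toba,M)\simeq\coh(H,\Hom_\toba(H,M))$ of
$\coh(H,\ku)$-modules. So $\coh(\toba,M)$ is finite over the image of the finitely generated algebra
$\coh(H,\ku)$ in $\coh(\toba,\ku)$. This gives (b), and the case $M=\ku$ gives (a).
\end{proof}

\appendix
\section{Alternating bicharacters}

\begin{lemma}\label{lem:bichar}
There are $\gamma_1,\dots,\gamma_\theta\in C$ with
$\chi(\gamma_k,g_i)=q_{ik}\,\chi(\gamma_i,g_k)$ for all $i,k\in\I_\theta$.
\end{lemma}

\begin{proof}
The conditions on $\bq$ say that $\chi$ is alternating. Let $E$ be the quotient of $\Gamma$ by the
radical of $\chi$. The radical contains $P$, so $C$ maps onto $E$. The map $g\mapsto\chi(g,-)$ from $E$ to
$\Hom(E,\ku^\times)$ is injective, hence bijective.

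Write $E$ as a direct product of cyclic groups with generators $h_1,\dots,h_m$. Define a bicharacter
$\sigma$ on $E$ by $\sigma(h_r,h_s)=\chi(h_s,h_r)$ if $r<s$, and $\sigma(h_r,h_s)=1$ otherwise. Then
$\sigma(h,g)=\chi(g,h)\sigma(g,h)$ for all $g,h\in E$, as one checks on the generators. It remains to
choose $\gamma_i\in C$ with $\chi(\gamma_i,-)=\sigma(g_i,-)$.
\end{proof}

\end{document}
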